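\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\smax}{\mathrm{A}}
\newcommand{\sdist}{\mathrm{d}_{\mathrm{S}}}
\newcommand{\hx}[1]{\mathtt{#1}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Subspace Codes of Packet Length Seven]{Mixed-Dimension Subspace Codes of Packet Length Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 94B05, 05B25, 51E20; Secondary 51E23}
\keywords{Subspace code, partial spread, derivation, rank-metric code, $q$-analogue of the Fano plane}

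\begin{document}

\begin{abstract}
  Let $\smax_q(v,d)$ be the largest size of a set of subspaces of
  $\F_q^v$ at mutual subspace distance at least $d$. Honold, Kiermaier
  and Kurz showed that $\smax_q(2k+1,2k-1)$ equals $2q^{k+1}+1$ or
  $2q^{k+1}+2$. For $k\geq3$ the value has been known only for
  $(q,k)=(2,3)$. Using derivation of partial spreads, we prove
  $\smax_q(7,5)=2q^4+2$ for $q=3,4,5$. For the next smaller distance we
  prove $\smax_q(7,4)\leq q^8+q^6+q^5+q^4+q^3+q^2+2$ for every $q$, with
  equality if and only if a $q$-analogue of the Fano plane exists. In
  particular $\smax_2(7,4)\leq382$, where the previous bound was $388$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $q$ be a prime power and $V$ a vector space of dimension $v$ over
$\F_q$. Its subspaces form the projective geometry $\PG(v-1,\F_q)$.
Dimension always means vector space dimension, so that points, lines,
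planes and solids are the subspaces of dimension $1$, $2$, $3$ and $4$.
Two subspaces are called disjoint if they have no point in common.

Koetter and Kschischang \cite{kk} showed that errors in random linear
network coding can be corrected by transmitting subspaces which are far
apart in the metric
\begin{equation*}
  \sdist(X,Y)=\dim(X)+\dim(Y)-2\dim(X\cap Y).
\end{equation*}
A \emph{subspace code of packet length $v$} is a set $\mathcal{C}$ of
subspaces of $V$. We write $\delta_i$ for the number of its codewords of
dimension $i$, and $\smax_q(v,d)$ for the largest size of a code whose
codewords have mutual distance at least $d$.

Honold, Kiermaier and Kurz \cite{hkk} found $\smax_q(v,d)$ for all
$d\geq v-1$. For $d=v-2$ and odd $v=2k+1\geq5$ they proved
\cite[Th.~3.3(ii)]{hkk} that
\begin{equation}\label{eq:hkk}
  2q^{k+1}+1\leq\smax_q(2k+1,2k-1)\leq2q^{k+1}+2.
\end{equation}
The upper bound is attained for $k=2$ (see also \cite{cps}) and, by a
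computer search, for $(q,k)=(2,3)$; the codes in the latter case are
classified in \cite{hkk-class}. For $k\geq3$ a code attaining it must be
the union of a largest partial spread and the dual of another one.
Question~1 of \cite{hkk} asks for which $q$ and $k$ such a
\emph{doubling construction} exists. The later accounts
\cite{hk,hkk-johnson} list no further case, and we know of none.

The next distance, $d=v-3$, leads for $v=7$ to the \emph{$q$-analogue of
  the Fano plane}, a set of planes of $\PG(6,\F_q)$ covering every line
exactly once. No example is known; see \cite{kurz-alpha} for recent
work. Such a set would have
\begin{equation*}
  \Phi=q^8+q^6+q^5+q^4+q^3+q^2+1
\end{equation*}
members and, together with $V$, would give $\smax_q(7,4)\geq\Phi+1$. The
bound $\smax_2(7,4)\leq407$ of \cite[Th.~4.1]{hkk} was lowered to $388$
by Heinlein and Ihringer \cite{hi}, who continued the semidefinite
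programming approach of \cite{bpv}. They obtained
$\smax_q(7,4)\leq\Phi+q^4-2q^3+3q^2-4q+4$ for $q\leq101$, conjectured
this for all $q$, and proved $\smax_q(7,4)\leq\Phi+2(q^5+q^3+1)$ in
general.

In this paper we give doubling constructions for $k=3$ and $q=3,4,5$,
and we prove $\smax_q(7,4)\leq\Phi+1$ for all $q$, which implies the
conjecture of \cite{hi}. Table~\ref{tbl:summary} shows the effect for
small $q$. We do not answer the doubling question in full:
\eqref{eq:hkk} remains undecided for $k=3$, $q\geq7$ and for $k\geq4$.
All proofs can be checked without a computer.

\begin{table}[htbp]
  \centering
  $\begin{array}{|c||c|c||c|c|}
    \hline
    &\multicolumn{2}{c||}{\smax_q(7,5)}&\multicolumn{2}{c|}{\text{upper bound for }\smax_q(7,4)}\\
    q&\text{\cite{hkk}}&\text{Theorem~\ref{thm:75}}&\text{\cite{hi}}&\text{Theorem~\ref{thm:74}}\\\hline\hline
    2&34&&388&382\\
    3&\text{163--164}&164&7696&7652\\
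    4&\text{513--514}&514&71157&70994\\
    5&\text{1251--1252}&1252&410585&410152\\\hline
  \end{array}$\\[1ex]
  \caption{Old and new results for $v=7$}\label{tbl:summary}
\end{table}

Section~\ref{sec:prelim} collects the rank-metric codes and the counting
identities that we need. The case $(v,d)=(7,5)$ is treated in
Section~\ref{sec:75} and the case $(v,d)=(7,4)$ in Section~\ref{sec:74}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two Sources of MRD Codes}\label{ssec:mrd}

Throughout, $K=\F_{q^2}$ and $\bar x=x^q$ for $x\in K$; the bar is
applied to matrices entrywise. Angle brackets denote $\F_q$-spans. We
need maximum rank distance codes \cite{delsarte} for one parameter set
only. So by an \emph{MRD code} we mean an $8$-dimensional $\F_q$-space of
linear maps between two $4$-dimensional $\F_q$-spaces in which every
nonzero map has rank at least $3$.

The first lemma is a special case of a result of Gow and Quinlan
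\cite{gq}, on which Sheekey's twisted Gabidulin codes \cite{sheekey} are
based. Here $\Nm$ is the norm of $\F_{q^4}/\F_q$.

\begin{lemma}\label{lma:norm}
  If $f(x)=f_0x+f_1x^q+f_2x^{q^2}\in\F_{q^4}[x]$ has two
  $\F_q$-independent roots in $\F_{q^4}$, then $\Nm(f_0)=\Nm(f_2)$.
\end{lemma}
\begin{proof}
  For such roots $x,y$ we have $w=xy^q-x^qy\neq0$ and
  $0=y^qf(x)-x^qf(y)=f_0w-f_2w^q$.
\end{proof}

The second lemma produces MRD codes which are closed under
multiplication by $K$ on both sides, as are the codes of Trombetti and
Zhou \cite{tz}. Let $q$ be odd and fix $\omega\in K^\times$ with
$\bar\omega=-\omega$. Given $T,T'\in K^{2\times2}$ and row vectors
$\xi,\eta\in K^2$, we define an $\F_q$-linear map on column vectors by
\begin{equation*}
  M_{\xi,\eta}\colon K^2\to K^2,\qquad
  z\mapsto\bigl(\xi z-\overline{\eta z},\ \xi Tz-\overline{\eta T'z}\bigr).
\end{equation*}
The set $\mathcal{M}(T,T')$ of these maps is a vector space over $K$,
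since $kM_{\xi,\eta}=M_{k\xi,\bar k\eta}$. For $x,y,s,t\in\F_q$ put
\begin{equation}\label{eq:Delta}
  \Delta(x,y,s,t)=\det\bigl(TY-Y\overline{T'}\bigr),\qquad\text{where }
  Y=\begin{pmatrix}x+y\omega&s\omega\\t\omega&x-y\omega\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lma:TT}
  If $T'$ has no eigenvalue in $K$ and $\Delta$ has only the trivial zero
  in $\F_q^4$, then $\mathcal{M}(T,T')$ is an MRD code.
\end{lemma}
\begin{proof}
  Suppose that $M_{\xi,\eta}$ vanishes on the two $\F_q$-independent
  columns of $X\in K^{2\times2}$. We have to show $\xi=\eta=0$. The
  assumption says that $\xi X=\bar\eta\bar X$ and
  $\xi TX=\bar\eta\overline{T'}\bar X$.

  The matrix $Y=X\adj(\bar X)$ has the shape displayed in
  \eqref{eq:Delta}. It is nonzero: otherwise the four rows of $X$ and
  $\bar X$ would be proportional, so the kernel of $X$ would be nonzero
  and stable under conjugation, and would contain a nonzero vector of
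  $\F_q^2$. Multiplication by $\adj(\bar X)$ gives
  $\xi Y=\det(\bar X)\bar\eta$ and
  $\xi TY=\det(\bar X)\bar\eta\overline{T'}=\xi Y\overline{T'}$. Hence
  $\xi=0$. Now $\eta X=\eta T'X=0$, so $\eta$ and $\eta T'$ are
  $K$-dependent, and this forces $\eta=0$.
\end{proof}

\subsection{Counting in $\PG(6,\F_q)$}\label{ssec:count}

We abbreviate $[i]=(q^i-1)/(q-1)$, $\lambda=q^2+1$ and $r=q^4+q^2+1$. Then
\begin{gather*}
  [4]=(q+1)\lambda,\qquad[5]=\lambda[3]-q^2,\qquad[6]=(q+1)r=(q^3+1)[3],\\
  r=q^2\lambda+1=(\lambda-q)[3],\qquad[7]r=[3]\Phi.
\end{gather*}
Here and in Section~\ref{sec:74} the letters $P$, $U$, $H$ range over the
$[7]$ points, the $[7]r$ subspaces of dimension $5$ and the $[7]$
hyperplanes of $\PG(6,\F_q)$, respectively.

Consider $a=\Phi-D$ planes, any two of which share at most a point, and
let $\deg(X)$ be the number of them incident with the subspace $X$. The
quantities
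\begin{equation*}
  e(P)=r-\deg(P),\qquad e(U)=\lambda-\deg(U),\qquad e(H)=\lambda(q^3+1)-\deg(H)
\end{equation*}
measure the deviation from a $q$-analogue of the Fano plane. Exactly
$(q+1)e(P)$ lines through $P$ are not covered by the planes, so
$e(P)\geq0$ and $D\geq0$. The integers $e(U)$ and $e(H)$ may be negative.

\begin{lemma}\label{lma:moments}
  \begin{enumerate}[(i)]
  \item $\sum_Pe(P)=[3]D$, \ $\sum_Ue(U)=\lambda[3]D$, \ $\sum_He(H)=[4]D$;
  \item $\sum_{U\subset H}e(U)=[3]e(H)$ for every $H$;
  \item $\sum_Pe(P)\bigl(e(P)-1\bigr)=\sum_Ue(U)\bigl(e(U)-1\bigr)$;
  \item $\sum_He(H)^2=D^2+q[3]D+q\sum_Ue(U)\bigl(e(U)-1\bigr)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A plane is incident with $[3]$ points, $\lambda[3]$ spaces $U$ and $[4]$
  hyperplanes, and with $[3]$ spaces $U$ inside each of these hyperplanes.
  This gives (i) and (ii).

  Let $n$ be the number of ordered pairs of our planes that meet in a
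  point. Such a pair lies in one space $U$ and in $q+1$ hyperplanes, while
  a disjoint pair lies in no $U$ and in one hyperplane. So
  $\deg(\deg-1)$ sums to $n$ over all $P$ and also over all $U$, and both
  sides of (iii) equal $n+q^2\lambda[3](\Phi-2a)$. Further
  $\sum_H\deg(H)^2=a^2+q[3]a+qn$, whence
  \begin{equation*}
    \sum_He(H)^2=a^2+q[3]a+qn+\lambda(q^3+1)[4](\Phi-2a).
  \end{equation*}
  Now (iv) follows from $\lambda(q^3+1)[4]-q^3\lambda[3]=\Phi+q[3]$.
\end{proof}

\begin{lemma}\label{lma:spectral}
  Let $g$ be a real function on the spaces $U$ and
  $\hat g(H)=\sum_{U\subset H}g(U)$. Then
  \begin{equation*}
    \sum_H\hat g(H)^2\leq q[5]\sum_Ug(U)^2+\frac1r\Bigl(\sum_Ug(U)\Bigr)^2.
  \end{equation*}
\end{lemma}
\begin{proof}
  Let $B$ be the matrix of $g\mapsto\hat g$. Then
  $BB^{\mathsf T}=q[5]I+J$ with the all-one matrix $J$. So
  $B^{\mathsf T}B$ has eigenvalue $q[5]+[7]$ on the constant functions,
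  and its other eigenvalues are at most $q[5]$. The projection of $g$ to
  the constant functions has squared norm $(\sum g)^2/([7]r)$.
\end{proof}

\section{The Case $(v,d)=(7,5)$}\label{sec:75}

\begin{theorem}\label{thm:75}
  For $q\in\{3,4,5\}$ we have $\smax_q(7,5)=2q^4+2$.
\end{theorem}

By \eqref{eq:hkk} it suffices to find $q^4+1$ mutually disjoint planes
and $q^4+1$ solids such that each solid shares at most a point with each
of the planes and with each of the other solids.

The lower bound in \eqref{eq:hkk} is obtained in \cite{hkk} by shortening
a lifted Gabidulin code; the two operations go back to \cite{es} and
\cite{skk}. This yields $q^4$ planes and $q^4$ solids. There is room for
one more plane inside a certain solid $E$, or for one more solid through
a certain plane $L$. Since $L\subset E$, these two would share a line and
cannot both be added. We shall replace $q^2$ of the planes in such a way
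that $E$ is exchanged for a solid not containing $L$. The replacement is
a hyperplane section of Ostrom's derivation \cite{ostrom}.

\subsection{Derivation of a Shortened MRD Code}\label{ssec:derive}

Let $W$ be a $4$-dimensional $\F_q$-space, $E$ a $2$-dimensional
$K$-space and $\mathcal{M}\subseteq\Hom_{\F_q}(W,E)$ an MRD code. Suppose
that $R\in\mathcal{M}$ has rank $3$ and that $KR\subseteq\mathcal{M}$.
Write $\ker R=\langle p\rangle$ and $L=R(W)$.

The $1$-dimensional $K$-subspaces $S$ of $E$ form a line spread. Exactly
one of them, $S_\infty$, lies in $L$, and the other $q^2$ meet $L$ in a
point. So $Z_S=R^{-1}(S)$ has dimension $2$ for $S\neq S_\infty$, and
$Z_\infty=R^{-1}(S_\infty)$ has dimension $3$. We put
\begin{equation*}
  \mathcal{A}=\{A\in\mathcal{M};A(p)=0\},\qquad
  \mathcal{B}=\{B\in\mathcal{M};B(W)\subseteq L\}.
\end{equation*}
Both spaces have dimension $4$. Indeed, each is defined by four linear
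conditions, while the rank condition makes evaluation at a vector outside
$\langle p\rangle$ injective on $\mathcal{A}$, and the natural map
$\mathcal{B}\to\Hom(W,L/S_\infty)$ injective. Finally we fix
$C\in\mathcal{M}$ with $C(p)\notin L$. Then $G=Z_\infty\cap C^{-1}(L)$ is
a complement of $\langle p\rangle$ in $Z_\infty$.

\begin{lemma}\label{lma:derive}
  Suppose that
  \begin{enumerate}
  \item[\textup{(D1)}] $M(Z_S)\nsubseteq S$ for all $M\in C+\mathcal{B}$ and
    all $S\neq S_\infty$;
  \item[\textup{(D2)}] some nonzero $B_0\in\mathcal{B}$ satisfies
    $\ker B_0\subset G$ and $B_0(G)\subseteq S_\infty$.
  \end{enumerate}
  Then $\smax_q(7,5)=2q^4+2$.
\end{lemma}
\begin{proof}
  Let $\pi\colon W\to W/\langle p\rangle$ be the projection. The ambient
  space is $V=\pi(W)\times E$. For $M\in\mathcal{M}$ let
  $\Lambda(M)=\{(\pi w,Mw);w\in W\}$. This is a plane if
  $M\in\mathcal{A}$ and a solid otherwise. We start with the $q^4$ planes
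  \begin{equation*}
    \Lambda(A)\quad(A\in\mathcal{A}\setminus KR),\qquad
    X_S=\pi(Z_S)\times S\quad(S\neq S_\infty)
  \end{equation*}
  and the $q^4+1$ solids
  \begin{equation*}
    \Lambda(M)\quad(M\in C+\mathcal{B}),\qquad
    Y=\bigl\langle(\pi w_0,Cp)\bigr\rangle+(\{0\}\times L),
  \end{equation*}
  where $0\neq w_0\in G$. The last plane will be chosen in the solid
  $\Omega=\pi(Z_\infty)\times S_\infty$.

  \emph{Two planes.} The $\Lambda(A)$ are mutually disjoint, since
  $\ker(A-A')=\langle p\rangle$ for $A\neq A'$. The $X_S$ and $\Omega$ are
  mutually disjoint, since $R$ induces an injection on $\pi(W)$. If a
  nonzero vector $(\pi w,Aw)$ lies in some $X_S$ or in $\Omega$, then $Aw$
  and $Rw\neq0$ belong to the same spread element. So $Aw=kRw$ with
  $k\in K$. Then $A-kR$ vanishes on $\langle p,w\rangle$, and $A=kR$ is
  one of the maps we have excluded.

  \emph{Two solids.} Let $M\neq M'$ be in $C+\mathcal{B}$. A common vector
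  of $\Lambda(M)$ and $\Lambda(M')$ gives an equation $Mw=M'(w+tp)$ with
  $t\in\F_q$. Reduction modulo $L$ shows $t=0$, so $w$ lies in the point
  $\ker(M-M')$. Moreover $\Lambda(M)$ is disjoint from $\{0\}\times L$,
  because $Mp\notin L$. So it shares at most a point with $Y$.

  \emph{A plane and a solid.} We have
  $\Lambda(A)\cap\Lambda(M)\cong\ker(M-A)$ and
  $X_S\cap\Lambda(M)\cong Z_S\cap M^{-1}(S)$. Both have dimension at most
  $1$, the second by (D1). The plane $\Lambda(A)$ is disjoint from
  $\{0\}\times L$, and $X_S\cap Y$ is the point $\{0\}\times(S\cap L)$.

  \emph{The last plane.} By (D2) there is a nonzero linear form $\psi$ on
  $S_\infty$ which vanishes on $B_0(G)$. Every linear form $\ell$ on $G$
  defines a plane
  \begin{equation*}
    X(\ell)=\{(\pi w,s);w\in G,\ s\in S_\infty,\ \psi(s)=\ell(w)\}\subset\Omega.
  \end{equation*}
  It is disjoint from the other planes and meets $Y$ in the point
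  $\{0\}\times\ker\psi$. Let $M\in C+\mathcal{B}$. Since
  $(\pi w,Mw)\in\Omega$ implies $w\in G$, the plane $X(\ell)$ shares a
  line with $\Lambda(M)$ only if $M(G)\subseteq S_\infty$ and
  $\ell=\psi\circ M|_G$.

  The maps $M\in C+\mathcal{B}$ with $M(G)\subseteq S_\infty$, if there
  are any, form a coset of
  $\mathcal{B}'=\{B\in\mathcal{B};B(G)\subseteq S_\infty\}$. This space
  embeds in $\Hom(W/G,L/S_\infty)$ and so has at most $q^2$ elements. As
  $\psi\circ M|_G$ is constant on the cosets of
  $\langle B_0\rangle\subseteq\mathcal{B}'$, at most $q$ of the $q^2$
  forms $\ell$ are ruled out. Any other $\ell$ completes the code.
\end{proof}

\subsection{The Codes for $q=3$ and $q=5$}\label{ssec:odd}

For the codes $\mathcal{M}(T,T')$, Condition (D1) can be certified by one
vector for each spread element. Let $\varepsilon=(1,0)$, and let $Z^*$ be
the set of columns $z\in K^2$ with $z_1\in\F_q$ and $z_2\notin\F_q$.

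\begin{lemma}\label{lma:criterion}
  Let $q$ be odd. Suppose that $T$ and $T'$ have no eigenvalue in $K$ and
  that $\Delta$ has only the trivial zero. For $\tau\in K$ put
  $Q_\tau=(T'-\bar\tau I)(T-\tau I)^{-1}$. Suppose further that
  \begin{enumerate}[(i)]
  \item $\varepsilon Tp=\overline{\varepsilon T'p}$ for some $p\in Z^*$;
  \item for every $\tau\in K$ some $z_\tau\in Z^*$ satisfies
    $\varepsilon Q_\tau z_\tau=\overline{\varepsilon Q_\tau^{-1}z_\tau}$;
  \item the two entries in the second row of $T-\overline{T'}$ are
    $\F_q$-dependent.
  \end{enumerate}
  Then $\smax_q(7,5)=2q^4+2$.
\end{lemma}
\begin{proof}
  We apply Lemma~\ref{lma:derive} to the MRD code $\mathcal{M}(T,T')$ with
  $R=M_{\varepsilon,\varepsilon}$, $B_0=M_{\varepsilon',\varepsilon'}$ and
  $C=\omega B_0$, where $\varepsilon'=(0,1)$. By (i) we have $R(p)=0$.
  Looking at first coordinates we find
  \begin{equation*}
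    L=\F_q\omega\times K,\qquad S_\infty=\{0\}\times K,\qquad
    Z_\infty=\F_q\times K,\qquad C^{-1}(L)=K\times\F_q.
  \end{equation*}
  Thus $C(p)\notin L$, $G=\F_q^2$ and $Z^*=Z_\infty\setminus G$. The map
  $B_0$ belongs to $\mathcal{B}$ and sends $z\in G$ to
  $\bigl(0,\varepsilon'(T-\overline{T'})z\bigr)$. So (iii) gives (D2).

  For (D1) let $S=K(1,\tau)$. With $f(z)=\varepsilon(T-\tau I)z$ and
  $f'(z)=\varepsilon(T'-\bar\tau I)z$ we have
  $Z_S=\{z;f(z)=\overline{f'(z)}\}$. Let $M_\tau=M_{\xi,\eta}$ with
  $\xi=\varepsilon Q_\tau$ and $\eta=\varepsilon Q_\tau^{-1}$. Then
  $M_\tau z\in S$ is equivalent to $f'(z)=\overline{f(z)}$, so
  $M_\tau(Z_S)\subseteq S$. Moreover $M_\tau\notin KR$. Otherwise
  $\xi=k\varepsilon$ and $\eta=\bar k\varepsilon$ for some $k\in K$, whence
  $k\bar k=1$ and $f'=kf$, and $Z_S$ would have dimension $3$.

  The codewords mapping $Z_S$ into $S$ form a $K$-space which embeds in
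  $\Hom_{\F_q}(Z_S,S)\cong K^2$. It is therefore $KR+KM_\tau$. By (ii) all
  its members send $z_\tau$ into $S_\infty\subset L$. No member of
  $C+\mathcal{B}$ does so, because $Cz_\tau\notin L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:75} for $q=3,5$]
  In both cases we take $\omega^2=2$ and write
  $\Delta=\Delta_0+\Delta_1\omega$ with quadratic forms
  $\Delta_0,\Delta_1$ over $\F_q$.

  For $q=3$ let
  \begin{equation*}
    T=\begin{pmatrix}0&1+\omega\\1&0\end{pmatrix},\qquad
    T'=\begin{pmatrix}2\omega&2\omega\\2+2\omega&0\end{pmatrix},\qquad
    p=\begin{pmatrix}1\\2+\omega\end{pmatrix}.
  \end{equation*}
  Both characteristic polynomials have discriminant $1+\omega$, which has
  norm $2$ and is a non-square in $K$. Expanding \eqref{eq:Delta} gives
  \begin{equation*}
    \Delta_0=x^2+xy-y^2+xs-xt-yt-s^2-t^2,\qquad
    \Delta_1=(s-y)^2+(t+x-y)^2.
  \end{equation*}
  If $\Delta_1=0$ then $s=y$ and $t=y-x$, and then
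  $\Delta_0=(x-y)^2+y^2$. So $\Delta$ has only the trivial zero. The
  second row of $T-\overline{T'}$ is $(2+2\omega,0)$.

  For $q=5$ let
  \begin{equation*}
    T=\begin{pmatrix}3&1+\omega\\4&2\end{pmatrix},\qquad
    T'=\begin{pmatrix}4\omega&1+\omega\\2\omega&\omega\end{pmatrix},\qquad
    p=\begin{pmatrix}0\\4+\omega\end{pmatrix}.
  \end{equation*}
  Here $T^2=(3+4\omega)I$ and $T'^2=(1+2\omega)I$. These scalars have
  norms $2$ and $3$, so they are non-squares in $K$. We find
  \begin{equation*}
    \Delta_0=x^2+2xy+3y^2+xt+3st+2t^2,\qquad
    \Delta_0+3\Delta_1=3\bigl((y-s-t)^2-2t^2\bigr).
  \end{equation*}
  If the second form vanishes then $t=0$ and $s=y$, and then
  $\Delta_0=(x+y)^2-3y^2$. Again $\Delta$ has only the trivial zero. The
  second row of $T-\overline{T'}$ is $(4+2\omega,2+\omega)$.

  In both cases $\varepsilon Tp=\varepsilon T'p=1$. So (i) and (iii) of
  Lemma~\ref{lma:criterion} hold, and Table~\ref{tbl:odd} lists vectors
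  $z_\tau$ as required in (ii).\footnote{For example, for $q=5$ and
    $\tau=0$ the table gives $z_\tau=(1,4+\omega)^{\mathsf T}$, and both
    sides of the equation in (ii) equal $(3+4\omega)^{-1}$.}
\end{proof}

\begin{table}[htbp]
  \centering
  $\begin{array}{|c||c|c|c|}
    \hline
    t\backslash s&0&1&2\\\hline\hline
    0&01&00&10\\
    1&01&02&01\\
    2&02&01&10\\\hline
  \end{array}
  \qquad\qquad
  \begin{array}{|c||c|c|c|c|c|}
    \hline
    t\backslash s&0&1&2&3&4\\\hline\hline
    0&14&02&22&31&02\\
    1&12&00&22&30&12\\
    2&24&40&41&14&23\\
    3&12&13&11&14&32\\
    4&42&13&32&30&40\\\hline
  \end{array}$\\[1ex]
  \caption{The vectors $z_\tau$, $\tau=s+t\omega$, for $q=3$ (left) and
    $q=5$ (right). An entry $ab$ stands for $(a,b+\omega)^{\mathsf T}$.}
  \label{tbl:odd}
\end{table}

\subsection{The Code for $q=4$}\label{ssec:even}

Here we use a twisted Gabidulin code, written in a form adapted to
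Lemma~\ref{lma:derive}. Let $K=\F_2(\alpha)$ with $\alpha^4=\alpha+1$, and
$F=\F_{256}=K(\theta)$ with $\theta^2=\theta+\alpha^7$. Then
$\theta^4=\theta+\alpha$, and the trace of $F/\F_4$ is
$\Tr(a+b\theta)=b+\bar b$ for $a,b\in K$. We write
$\sum_{i<4}a_i\alpha^i\in K$ as the hexadecimal digit $\sum a_i2^i$, and
$a+b\theta\in F$ as the two-digit string $ab$. Thus
$\F_4=\{\hx0,\hx1,\hx6,\hx7\}$.

\begin{proof}[Proof of Theorem~\ref{thm:75} for $q=4$]
  Let $\eta=\alpha^8\theta=\hx{05}$ and $c=\alpha^3+\alpha\theta=\hx{82}$.
  Then $\Nm(\eta)=\alpha^{10}$, $\Nm(1+\eta)=1$ and $\Tr(c)=1$. Define
  $\F_4$-linear maps on $W=E=F$ by
  \begin{equation*}
    R(x)=x^4+x,\qquad\Gamma(x)=x+\eta R(x),\qquad\Psi(x)=x+R(\eta x).
  \end{equation*}
  A nonzero root of $\Gamma$ or $\Psi$ would give $\Nm(\eta)=\Nm(1+\eta)$,
  so both maps are bijective. They satisfy $\Psi R=R\Gamma$ and
  $\Tr\circ\Psi=\Tr$. For $b\in F$ put
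  \begin{equation*}
    B^{(b)}(x)=\Psi^{-1}R\bigl(b\,\Gamma(x)\bigr)=R\Gamma^{-1}\bigl(b\,\Gamma(x)\bigr),
    \qquad C(x)=\Psi^{-1}(cx^4).
  \end{equation*}

  Let $\mathcal{M}$ consist of the maps $M=aR+B^{(b)}+tC$ with $a,b\in F$
  and $t\in\F_4$. Then $\Psi M(x)=f_0x+f_1x^4+f_2x^{16}$ with
  $f_0=(1+\eta)(a+b)$ and $f_2=\eta^4(a+b)^4$. For $a\neq b$ the rank is at
  least $3$ by Lemma~\ref{lma:norm}. For $a=b$ we have
  $\Psi M(x)=(R(a)+tc)x^4$, which is zero if $t=0$ and $a\in\F_4$, and
  bijective otherwise. So $\mathcal{M}$ is an MRD code containing $KR$. In
  the notation of Section~\ref{ssec:derive} we have $p=1$, $L=\ker\Tr$,
  $S_\infty=K$, $\mathcal{B}=\{B^{(b)};b\in F\}$ and $C(p)\notin L$.

  For $s,t\in\F_4$ define
  \begin{equation*}
    \begin{array}{lll}
      x=\hx{C2}+s\cdot\hx{20}+t\cdot\hx{71},\quad&
      u=\hx{01}+s\cdot\hx{10}+t\cdot\hx{20},\quad&
      z=\hx{D7}+s\cdot\hx{25}+t\cdot\hx{7B},\\[2pt]
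      j=\hx{ED}+s\cdot\hx{0B}+t\cdot\hx{C6},&
      j'=\hx{0D}+s\cdot\hx{0A}+t\cdot\hx{E6}.
    \end{array}
  \end{equation*}
  Comparing the coefficients of $1$, $s$ and $t$ one checks that
  \begin{equation}\label{eq:q4}
    R(x)=u,\qquad\Gamma(x)=z,\qquad R(j)=c+\Psi(\alpha u),\qquad R(j')=cx^4.
  \end{equation}
  The spread elements other than $S_\infty$ are the sixteen spaces $S=Ku$,
  and $Z_S=\langle1,x\rangle$.

  Suppose that $C+B^{(b)}$ maps $Z_S$ into $S$. Then there are
  $k,k'\in K$ with
  \begin{equation*}
    c+R(b)=\Psi(ku),\qquad cx^4+R(bz)=\Psi(k'u).
  \end{equation*}
  Taking traces gives $k\in\alpha+\F_4$ and $k'\in\F_4$. As $\Psi(u)=R(z)$,
  it follows from \eqref{eq:q4} that $b\in j+\langle1,z\rangle$ and
  $bz\in j'+\langle1,z\rangle$. Hence $y=zj+j'$ lies in
  $\langle1,z,z^2\rangle$. But Table~\ref{tbl:even} exhibits, for every
  pair $s,t$, an element $\mu\in F$ with
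  \begin{equation*}
    \Tr(\mu)=\Tr(\mu z)=\Tr(\mu z^2)=0\neq\Tr(\mu y).
  \end{equation*}
  This proves (D1).

  The coefficients of $s$ and $t$ in \eqref{eq:q4} show that
  $G=\langle\hx{20},\hx{71}\rangle$ and
  $\Gamma(G)=\langle\hx{25},\hx{7B}\rangle$. Let $B_0=B^{(b)}$, where $b$
  is the inverse of $\hx{7B}$. Then $B_0(\hx{71})=0$. Further
  $b\cdot\hx{25}=\alpha^2\theta=\alpha^5+\alpha^{10}\cdot\hx{7B}$ lies in
  $\Gamma(Z_\infty)$, so $B_0(\hx{20})\in R(Z_\infty)=S_\infty$. This
  proves (D2), and Lemma~\ref{lma:derive} applies.
\end{proof}

\begin{table}[htbp]
  \centering
  $\begin{array}{|c||c|c|c|c|}
    \hline
    t\backslash s&\hx0&\hx1&\hx6&\hx7\\\hline\hline
    \hx0&\hx{D7,\,BA,\,10}&\hx{F2,\,80,\,C1}&\hx{1A,\,A7,\,11}&\hx{3F,\,9D,\,B7}\\
    \hx1&\hx{AC,\,FF,\,A6}&\hx{89,\,D0,\,01}&\hx{61,\,8F,\,10}&\hx{44,\,A0,\,51}\\
    \hx6&\hx{C8,\,14,\,17}&\hx{ED,\,43,\,16}&\hx{05,\,71,\,A1}&\hx{20,\,26,\,20}\\
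    \hx7&\hx{B3,\,51,\,91}&\hx{96,\,13,\,10}&\hx{7E,\,59,\,E7}&\hx{5B,\,1B,\,26}\\\hline
  \end{array}$\\[1ex]
  \caption{The triples $z,y,\mu$ for $q=4$}\label{tbl:even}
\end{table}

Lemma~\ref{lma:derive} is valid for every $q$, but we have no uniform way
of satisfying (D1). The following question therefore stays open.

\begin{question}
  Is $\smax_q(7,5)=2q^4+2$ for infinitely many $q$? Does any $k\geq4$
  admit a doubling construction?
\end{question}

\section{The Case $(v,d)=(7,4)$}\label{sec:74}

\begin{theorem}\label{thm:74}
  For every prime power $q$ we have $\smax_q(7,4)\leq\Phi+1$. Equality
  holds if and only if a $q$-analogue of the Fano plane exists.
\end{theorem}

Lemma~\ref{lma:spectral} is a positivity constraint of the kind used in
\cite{bpv,hi}. We combine it with the integrality of the numbers $e(U)$.
Let $\mathcal{C}$ be a code in $\F_q^7$ with minimum distance at least
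$4$. We apply the notation of Section~\ref{ssec:count} to its planes, so
that $D=\Phi-\delta_3$, and we put
\begin{equation*}
  y=D-\delta_5,\qquad\nu=\delta_0+\delta_1+\delta_6+\delta_7.
\end{equation*}
Then
\begin{equation}\label{eq:size}
  \#\mathcal{C}=\Phi-y+\delta_2+\delta_4+\nu.
\end{equation}

A codeword $U$ of dimension $5$ contains no plane of $\mathcal{C}$, so
$e(U)=\lambda$. Define
\begin{equation*}
  g(U)=\begin{cases}e(U)-q^2=1&\text{if $U\in\mathcal{C}$},\\
    e(U)&\text{otherwise},\end{cases}
\end{equation*}
and define $\Pi$ and $\rho$ by
\begin{equation}\label{eq:Pi}
  \Pi=q^2\lambda[3]\rho=\sum_Ug(U)\bigl(g(U)-1\bigr)
  =\sum_Ue(U)\bigl(e(U)-1\bigr)-q^2\lambda\delta_5.
\end{equation}
A space $U$ through a solid of $\mathcal{C}$ is not a codeword, and it
contains no plane and no second solid of $\mathcal{C}$. This gives
$[3]\delta_4$ spaces with $g(U)=\lambda$. Every integer $n$ satisfies
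$n(n-1)\geq2\max\{-n,0\}$, and therefore
\begin{equation}\label{eq:integral}
  0\leq2\sum_U\max\{-g(U),0\}\leq q^2\lambda[3](\rho-\delta_4).
\end{equation}

\begin{lemma}\label{lma:AB}
  With $\sigma=(2[5]D+q^2y)/r$ and
  $\gamma=q^7+2q^6+5q^5+5q^4+6q^3+4q^2+2q$ we have
  \begin{align}
    \frac{q}{\lambda r}D(r-D)+q^2[3]\rho
    &\leq y\Bigl(q^3+q^2+q-1+\frac{\sigma}{[5]}\Bigr),\label{eq:A}\\
    \frac{q^4+1}{r}D(D-r)+q^2(q+1)\lambda[3](q\rho+\delta_4)
    &\leq y(\gamma+\sigma).\label{eq:B}
  \end{align}
\end{lemma}
\begin{proof}
  Let $m(H)$ be the number of $5$-dimensional codewords in $H$. Any two of
  these span $\F_q^7$, so $m(H)\in\{0,1\}$, and $\sum_Hm(H)=(q+1)\delta_5$.
  Put
  \begin{equation*}
    h(H)=e(H)-\lambda m(H),\qquad h_1=\sum_Hh(H)m(H),\qquad h_2=\sum_Hh(H)^2.
  \end{equation*}
  Parts (i) and (ii) of Lemma~\ref{lma:moments} give
  \begin{equation*}
    \sum_Hh(H)=[4]y,\qquad\sum_Ug(U)=[5]D+q^2y,\qquad\hat g=[3]h+[5]m.
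  \end{equation*}
  From Part (iv) and \eqref{eq:Pi} we obtain
  \begin{equation}\label{eq:J}
    h_2+2\lambda h_1=\sum_He(H)^2-\lambda^2(q+1)\delta_5
    =D(D-r)+\lambda[3]y+q\Pi.
  \end{equation}
  Now apply Lemma~\ref{lma:spectral}, using $\sum g^2=\sum g+\Pi$, and
  subtract $[5]^2(q+1)(D-y)$ from both sides. The result is
  \begin{equation}\label{eq:main}
    [3]^2h_2+2[3][5]h_1\leq\frac{[5]^2}{r}D(D-r)+q[5]\Pi
    +y\bigl(q^3[5]+(q+1)[5]^2+q^2\sigma\bigr).
  \end{equation}
  We estimate the left-hand side in two ways.

  First, it equals
  $\frac{[3][5]}{\lambda}(h_2+2\lambda h_1)+\frac{q^2[3]}{\lambda}h_2$.
  Drop the term with $h_2\geq0$, insert \eqref{eq:J} and divide by
  $q^2[5]$. In view of
  \begin{equation*}
    \lambda[5]-[3]r=q^3,\qquad q^3+(q+1)[5]-[3]^2=q^2(q^3+q^2+q-1),
  \end{equation*}
  this yields \eqref{eq:A}.

  Second, it equals $[3]^2(h_2+2\lambda h_1)-2q^2[3]h_1$. Every $U$ lies
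  in $q+1$ hyperplanes, so \eqref{eq:integral} gives
  \begin{equation*}
    [3]h_1=[3][4]y-\sum_{H:\,m(H)=0}\hat g(H)
    \leq[3][4]y+\frac{q+1}{2}\,q^2\lambda[3](\rho-\delta_4).
  \end{equation*}
  Insert this and \eqref{eq:J} into \eqref{eq:main} and divide by $q^2$.
  In view of
  \begin{gather*}
    [3]^2r-[5]^2=q^2(q^4+1),\qquad[3]^2-[5]=q(q+1)^2,\\
    q^3[5]+(q+1)[5]^2-\lambda[3]^3+2q^2[3][4]=q^2\gamma,
  \end{gather*}
  this yields \eqref{eq:B}.
\end{proof}

\begin{lemma}\label{lma:solids}
  We have $\delta_5\leq qr$ and $y\geq0$. If $D\leq\frac9{16}\Phi$ then
  $\delta_4\leq\frac78y$ and $\delta_4+\frac19\rho\leq\frac{35}{36}y$.
\end{lemma}
\begin{proof}
  From $(q+1)\delta_5\leq[7]=q(q+1)r+1$ we get $\delta_5\leq qr$, and so
  $\sigma\geq-q^3$. The factors of $y$ in \eqref{eq:A} and \eqref{eq:B}
  are therefore positive. One of the two left-hand sides is non-negative,
  whence $0\leq y\leq D$.

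  Let $\kappa=(q\rho+\delta_4)/(q+1)$. Since $\delta_4\leq\rho$ by
  \eqref{eq:integral}, we have $\delta_4\leq\kappa\leq\rho$ and
  $\delta_4+\frac19\rho\leq\frac{10}9\kappa$. So it suffices to show
  $\kappa\leq\frac78y$.

  If $D\leq r$ then $\sigma\leq3[5]$, and \eqref{eq:A} gives
  $\rho\leq y(q[3]+2)/(q^2[3])\leq\frac47y$.

  If $D\geq r$ we use $D(D-r)\geq y(D-r)$ and $\sigma\leq(2[5]+q^2)D/r$ in
  \eqref{eq:B}. As $2[5]+q^2-q^4-1=[3]^2$, we get
  \begin{equation*}
    q^2(q+1)^2\lambda[3]\,\kappa\leq y\Bigl(\gamma+q^4+1+\frac{[3]^2D}{r}\Bigr)
    \leq y\Bigl(\gamma+q^4+1+\frac9{16}[3][7]\Bigr).
  \end{equation*}
  It remains to observe that
  \begin{multline*}
    14q^2(q+1)^2\lambda[3]-16(\gamma+q^4+1)-9[3][7]\\
    =5q^8+8q^7+11q^6-23q^5-53q^4-81q^3-77q^2-50q-25
  \end{multline*}
  is positive for $q\geq2$. Indeed, its value at $q=2$ is $343$, and its
  coefficients change sign only once.
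\end{proof}

\begin{lemma}\label{lma:lines}
  \begin{enumerate}[(i)]
  \item We have $\delta_2\leq\frac19D$ and
    $\delta_2\leq\frac19\rho+\frac{\delta_5}{(q+1)r}$.
  \item If $\delta_0+\delta_1>0$ then $D\geq r$. If moreover $D=r$, the
    planes of $\mathcal{C}$ can be completed to a $q$-analogue of the Fano
    plane.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) The lines of $\mathcal{C}$ are disjoint from each other and from the
  planes of $\mathcal{C}$. They provide $(q+1)\delta_2$ points with
  $e(P)=r$. Parts (i) and (iii) of Lemma~\ref{lma:moments}, together with
  \eqref{eq:Pi} and $r-1=q^2\lambda$, give
  \begin{equation*}
    (q+1)r\delta_2\leq[3]D,\qquad(q+1)r\delta_2\leq[3]\rho+\delta_5.
  \end{equation*}
  The claim follows, since $(q+1)r/[3]=q^3+1\geq9$.

  (ii) In this case some point $P_0$ lies on no plane of $\mathcal{C}$.
  For $P\neq P_0$ the line $P+P_0$ is not covered, so $e(P)\geq1$. Hence
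  $[3]D\geq r+[7]-1=[3]r$.

  If $D=r$ then every $P\neq P_0$ lies on exactly $q+1$ uncovered lines.
  In the quotient $\PG(5,\F_q)$ at $P$ these are the points missed by
  $r-1$ disjoint lines, so each hyperplane contains $1\bmod q$ of them. A
  set of $q+1$ points meeting all hyperplanes is a line \cite{bb}. Thus the
  uncovered lines through $P$ are the lines through $P$ in a plane $E_P$
  containing $P_0$.

  If $P'$ is a point of $E_P$ outside $P+P_0$, then $P'+P$ and $P'+P_0$
  are uncovered, so $E_{P'}=E_P$. It follows that all lines of $E_P$ are
  uncovered, and then that $E_{P'}=E_P$ for all points $P'\neq P_0$ of
  $E_P$. So the planes $E_P$ cover each uncovered line exactly once and no
  other line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:74}]
  We saw in the introduction that a $q$-analogue of the Fano plane gives a
  code of size $\Phi+1$. Conversely, let $\#\mathcal{C}\geq\Phi+1$. We show
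  that $\#\mathcal{C}=\Phi+1$ and that such a $q$-analogue exists.

  The minimum distance implies $\delta_0+\delta_1\leq1$ and
  $(\delta_0+\delta_1)\delta_2=0$, and likewise $\delta_6+\delta_7\leq1$
  and $(\delta_6+\delta_7)\delta_5=0$. Passing to orthogonal complements
  if necessary, we may assume
  $\delta_0+\delta_1+\delta_2+\delta_3>\Phi/2$. Then
  $D<\Phi/2+\max\{1,D/9\}$ by Lemma~\ref{lma:lines}(i). So
  $D\leq\frac9{16}\Phi$, and Lemmas \ref{lma:solids} and
  \ref{lma:lines}(i) give
  \begin{equation}\label{eq:final}
    \delta_2+\delta_4\leq\frac{35}{36}y+\frac{\delta_5}{(q+1)r}<y+1.
  \end{equation}

  If $\nu=0$, then \eqref{eq:size} and \eqref{eq:final} give
  $\#\mathcal{C}\leq\Phi$, a contradiction. If $\nu=2$, then
  $\delta_2=\delta_5=0$ and $y=D\geq r\geq21$ by
  Lemma~\ref{lma:lines}(ii). So
  $\#\mathcal{C}\leq\Phi-\frac18y+2<\Phi$, again a contradiction.

  Hence $\nu=1$, and $\delta_2=0$ or $\delta_5=0$. In either case
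  $\delta_2+\delta_4\leq\frac{35}{36}y$, so
  $\#\mathcal{C}\leq\Phi+1-\frac1{36}y$. This forces $y=0$ and
  $\#\mathcal{C}=\Phi+1$. Now \eqref{eq:A} and \eqref{eq:B} show
  $D(D-r)=0$. For $D=0$ the planes of $\mathcal{C}$ form a $q$-analogue of
  the Fano plane. For $D=r$ we have $\delta_5=r>0$, so
  $\delta_0+\delta_1=1$, and Lemma~\ref{lma:lines}(ii) provides one.
\end{proof}

\begin{remark}
  The role of the value $D=r$ has a geometric explanation. Suppose that in
  a $q$-analogue of the Fano plane the $r$ planes through a point $P_0$
  induce a Desarguesian spread. Their pairwise spans are $r$ subspaces of
  dimension $5$. Each contains $\lambda$ of these planes and hence no
  other plane of the design. Replacing the $r$ planes by these subspaces
  and adding $P_0$ gives a code of size $\Phi+1$ with $D=\delta_5=r$, for
  which \eqref{eq:A} and \eqref{eq:B} are both equalities.
\end{remark}

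\end{document}
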